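\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of the Type II extinction profile]{A short proof of the Type II extinction profile for the Ricci flow in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the maximal solution of $u_t=\Delta\log u$ in $\R^2$ with bounded, compactly supported initial data $u_0\ge0$. It defines a complete Ricci flow which becomes extinct at time $T=\frac1{4\pi}\int_{\R^2}u_0$. Daskalopoulos and Sesum proved that, as $t\to T$, the rescaled solution approaches a cigar soliton in an inner region and a logarithmic cusp in an outer region. We give a short proof of their result which needs no a priori estimate on the width or the maximum curvature, no Harnack inequality for the curvature, and no classification of eternal solutions. The outer behavior is obtained first, from the area law and the Aronson--B\'enilan inequality. The maximum principle for $\Delta(1/u)$ carries it into the inner region, where the cigar is identified by Liouville's theorem for superharmonic functions.
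\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extinction of solutions to the problem
\begin{equation}\label{eqn-u}
\begin{cases}
u_t=\Delta\log u & \text{in } \R^2\times(0,T),\\
u(\cdot,0)=u_0 & \text{in } \R^2,
\end{cases}
\end{equation}
where $u_0\not\equiv0$ is non-negative and bounded, with compact support. The equation says that the metric $u\,(dx_1^2+dx_2^2)$, whose scalar curvature is $R=-(\Delta\log u)/u$, moves by the Ricci flow \cite{W}. Problem \eqref{eqn-u} has many solutions, and $u$ will always denote the {\em maximal} one \cite{DD1,RVE}. Its metric is complete, with a cusp at infinity, and loses area at the rate $4\pi$ until it disappears at time
$$T=\frac1{4\pi}\int_{\R^2}u_0\,dx.$$

A formal analysis by King \cite{K} predicted that, for $t$ close to $T$, the cusp survives where $(T-t)\log|x|>T$, and that it is closed off by a cigar soliton. Daskalopoulos and del Pino \cite{DD2} studied this picture rigorously for radial solutions. Daskalopoulos and Sesum \cite{DS2} proved it for all initial data as above, and showed that the limiting cigar is unique. Our purpose is to give a short proof of the two theorems of \cite{DS2}.

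Throughout the paper, $t$ and $\tau$ are related by $\tau=1/(T-t)$. The inner region is described in terms of
\begin{equation}\label{eqn-inner}
\bar u(x,\tau)=\tau^2u(x,t),\qquad
\alpha(\tau)=\frac1{\bar u(0,\tau)},\qquad
\tilde u(y,\tau)=\alpha(\tau)\,\bar u(\alpha(\tau)^{1/2}y,\tau).
\end{equation}

\begin{thm}[Inner behavior]\label{Mth1}
Let $u_0\not\equiv 0$ be non-negative and bounded, with compact support. Then
\begin{equation}\label{eqn-lim}
\lim_{\tau\to\infty}\frac{\alpha'(\tau)}{2\,\alpha(\tau)}=T.
\end{equation}
Moreover, as $\tau\to\infty$, the functions $\tilde u(\cdot,\tau)$ converge in $C^\infty$ on compact subsets of $\R^2$ to
$$U(y)=\frac1{\frac T2\,|y|^2+1},$$
which solves $\Delta\log U+T\,\nabla\cdot(y\,U)=0$.
\end{thm}

For the outer region, let $(r,\theta)$ be polar coordinates, let $\zeta=\log r$, and set
\begin{equation}\label{eqn-outer}
v(\zeta,\theta,t)=r^2u(r,\theta,t),\qquad
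\tilde v(\xi,\theta,\tau)=\tau^2\,v(\tau\xi,\theta,t).
\end{equation}

\begin{thm}[Outer behavior]\label{Mth2}
Under the same assumptions, $\tilde v$ converges as $\tau\to\infty$ to
$$V(\xi)=\begin{cases}2T/\xi^2, & \xi>T,\\ 0, & \xi<T.\end{cases}$$
The convergence is uniform on $(-\infty,\xi^-]\times[0,2\pi]$ and on $[\xi^+,\infty)\times[0,2\pi]$ whenever $\xi^-<T<\xi^+$.
\end{thm}

The proof in \cite{DS2} starts from the inner region and rests on three substantial results. The width and curvature estimates of Daskalopoulos and Hamilton \cite{DH} produce eternal limits of the rescaled flow. The classification in \cite{DS1} shows that these limits are cigars. A non-compact version of the Hamilton--Yau Harnack inequality \cite{HY} then determines which cigar occurs, and is used again in the outer region. The closest later work is that of Hui \cite{Hu2}, who considers a larger class of initial data, which we do not treat here. His argument avoids \cite{HY}, but still relies on \cite{DH} and \cite{DS1}. Both papers also take several steps from \cite{DD2}.

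We use none of these results, and we treat the two regions in the opposite order. There are three steps.
\begin{enumerate}
\item The area law forces $u$ to be comparable to the exact cusp on $|x|\ge e^{\xi\tau}$, for each $\xi>T$. After the equation is integrated in time, dominated convergence shows that their ratio tends to $1$.
\item The function $\Delta(1/u)$ is a subsolution of the heat equation of the evolving metric. Step (1) gives its values on $|x|=e^{\xi\tau}$, and the maximum principle yields $\Delta(1/\tilde u)\le2T+o(1)$.
\item Since $u$ lies below the cusp, $1/\tilde u\ge\frac T2|y|^2-o(1)$. Every limit of $1/\tilde u-\frac T2|y|^2$ is therefore non-negative and superharmonic on $\R^2$, hence constant.
\end{enumerate}
Apart from classical analysis, we need only the basic properties of maximal solutions listed in Theorem \ref{thm-basic}, which are also taken as known in \cite{DS2}.

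The individual tools have a history. The reflection argument in Section \ref{sec-prelim} is that of Aronson and Caffarelli \cite{AC}, and appears in \cite{DS2,Hu2}; comparison with the cusp is also used in \cite{DS2}. The use of Jensen's inequality in Lemma \ref{lem-bounded} is due to Brezis and Merle \cite{BM}, whose estimate was applied to this equation in \cite{DS1} and by Topping and Yin \cite{TY}. The time integral of the logarithm of the ratio of $u$ to a hyperbolic solution also occurs in \cite{TY}. Finally, $\Delta(1/u)$ is Hamilton's quantity $R+|\nabla\log u|_g^2$ from \cite{H}, a standard means of bounding the curvature from above (compare \cite{DH}). In the language of nonlinear diffusion it is the Laplacian of the pressure \cite{AB,LT}.

\section{Preliminaries}\label{sec-prelim}

We first state the results that we quote, and then prove two comparison estimates.

\subsection{Known results}

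For the following theorem see \cite{DD1,RVE}, and also \cite{Hu1} for the Aronson--B\'enilan inequality \eqref{eqn-AB}.

\begin{thm}\label{thm-basic}
Let $u_0$ be as in Theorem \ref{Mth1}. The maximal solution $u$ is smooth and positive on $\R^2\times(0,T)$, it is bounded by $\|u_0\|_\infty$, and $u(\cdot,t)\to u_0$ in $L^1(\R^2)$ as $t\to0$. For each fixed $t\in(0,T)$,
\begin{gather}
\int_{\R^2}u(x,t)\,dx=4\pi(T-t),\label{eqn-area}\\
u_t\le u/t,\label{eqn-AB}\\
\lim_{|x|\to\infty}|x|^2\log^2|x|\;u(x,t)=2t.\label{eqn-infty}
\end{gather}
\end{thm}

No uniformity in $t$ is assumed in \eqref{eqn-infty}. We also use the interior H\"older and Schauder estimates for uniformly parabolic equations \cite{LSU}, in the following form.

\begin{thm}\label{thm-reg}
Let $D\subset\R^2$ be open and $\delta>0$. Let $u_k$ be smooth positive solutions of $u_s=\Delta\log u$ on $D\times[-\delta,0]$, and suppose that the functions $\log u_k$ are uniformly bounded on each compact subset. Then a subsequence of $u_k(\cdot,0)$ converges in $C^\infty_{\rm loc}(D)$ to a positive function.
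\end{thm}

By \eqref{eqn-AB} the function $u/t$ is non-increasing in $t$, and by \eqref{eqn-area} its integral is $4\pi(T/t-1)$. Fatou's lemma, applied to its difference quotients in $t$, shows that
\begin{equation}\label{eqn-f}
f:=\frac ut-u_t\ge0\qquad\text{satisfies}\qquad\int_{\R^2}f(x,t)\,dx\le\frac{4\pi T}t.
\end{equation}

Replacing $u$ by $\rho^2u(\rho x,t)$ does not change $T$, $\tilde u$ or $\alpha'/\alpha$, and translates $\tilde v$ in $\xi$ by $\tau^{-1}\log\rho$. Both theorems are unaffected, so from now on we assume that
$$u_0(x)=0\qquad\text{for } |x|>1.$$
The letter $C$ denotes constants which may depend on $u_0$ and on fixed parameters such as $\xi$, but not on time.

\subsection{Comparison and monotonicity}

The logarithmic cusp
$$\Phi(x,t)=\frac{2t}{|x|^2\log^2|x|},\qquad |x|>1,$$
satisfies $\Phi_t=\Delta\log\Phi=\Phi/t$.

\begin{lem}\label{lem-comp}
For $0<t<T$ we have
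\begin{align}
u(x,t)&\le\Phi(x,t) &&\text{if } |x|>1,\label{eqn-cusp}\\
u(y,t)&\le u(x,t) &&\text{if } |y|\ge|x|+2.\label{eqn-refl}
\end{align}
\end{lem}

\begin{proof}
Let $\Omega\subset\{|x|>1\}$ be open, and let $h$ be a smooth positive solution of $h_t=\Delta\log h$ on $\Omega\times(0,T)$ with $h_t\le h/t$. Suppose that, for each $t$, we have $\limsup u/h\le1$ at $\partial\Omega$ and at infinity. We claim that $u\le h$.

Put $\ell=\log(u/h)$. Choose smooth non-decreasing functions $\chi_j:\R\to[0,1]$ which vanish on $(-\infty,1/j]$ and equal $1$ on $[2/j,\infty)$. At each time $\chi_j(\ell)$ has compact support in $\Omega$, so
$$\int_\Omega\chi_j(\ell)\,(u-h)_t\,dx=-\int_\Omega\chi_j'(\ell)\,|\nabla\ell|^2\,dx\le0.$$
On $\{u>h\}$ we have $(u-h)_t\ge u_t-u/t=-f$. By \eqref{eqn-f} we may apply Fatou's lemma to get $\int_{\{u>h\}}(u-h)_t\,dx\le0$, and then integrate in time. For $0<t'<t$ this gives
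$$\int_\Omega(u-h)_+(x,t)\,dx\le\int_\Omega(u-h)_+(x,t')\,dx\le\int_\Omega u(x,t')\,dx.$$
The last integral tends to $0$ as $t'\to0$, which proves the claim.

By \eqref{eqn-infty}, the claim applies to $\Omega=\{|x|>1\}$ and $h=\Phi$. This is \eqref{eqn-cusp}. If $|y|\ge|x|+2$, the half-plane $\Omega=\{z:|z-y|<|z-x|\}$ does not meet the closed unit disc. Let $z^*$ be the reflection of $z$ in $\partial\Omega$, and let $h(z,t)=u(z^*,t)$. Then $u=h$ on $\partial\Omega$, and $u/h\to1$ at infinity by \eqref{eqn-infty}. Hence $u(y,t)\le h(y,t)=u(x,t)$.
\end{proof}

\section{Convergence in the Outer Region}\label{sec-outer}

In this section we show that $u/\Phi\to1$ on $|x|\ge e^{\xi\tau}$, for every $\xi>T$. Set
$$w=\log\frac\Phi u\qquad\text{on }\{|x|>1\}\times(0,T).$$
From \eqref{eqn-cusp} and \eqref{eqn-AB} we obtain
\begin{equation}\label{eqn-w}
w\ge0,\qquad w_t\ge0,\qquad \Delta w=(\Phi-u)_t\ge\frac{\Phi-u}t\ge0,
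\end{equation}
and \eqref{eqn-infty} says that $w(\cdot,t)$ tends to $0$ at infinity for each fixed $t$. The quantity to be estimated is
$$\omega(\xi,\tau)=\sup\,\{w(y,t'):\ |y|\ge e^{\xi\tau},\ 0<t'\le t\}.$$
It is controlled by the value of $w$ at a single point.

\begin{lem}\label{lem-point}
If $4\le|x|\le e^{\xi\tau}$, then $\omega(\xi,\tau)\le w(x,t)+20/|x|$.
\end{lem}

\begin{proof}
On the circle $|z|=|x|-2$ we have $u(z,t)\ge u(x,t)$ by \eqref{eqn-refl}. Since $|\partial_r\log\Phi|\le5/r$ for $r\ge2$, it follows that $w(z,t)\le w(x,t)+20/|x|$ on this circle. The bound extends to the exterior of the circle, because $w(\cdot,t)$ is subharmonic and vanishes at infinity. It extends to earlier times because $w_t\ge0$.
\end{proof}

We next use the area. The total area at time $t$ is $4\pi/\tau$, whereas
\begin{equation}\label{eqn-tail}
\int_{|x|>e^{\xi\tau}}\Phi(x,t)\,dx=\frac{4\pi}\tau\cdot\frac t\xi .
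\end{equation}
When $\xi>T$, a fixed fraction of the area must therefore lie in the disc $|x|\le e^{\xi\tau}$. This prevents $u$ from being too small on the boundary of the disc.

\begin{lem}\label{lem-bounded}
For every $\xi>T$, the quantity $\omega(\xi,\tau)$ remains bounded as $\tau\to\infty$.
\end{lem}

\begin{proof}
Fix $t$ close to $T$, and put
$$r=e^{\xi\tau},\qquad B_r=\{|x|<r\},\qquad m=\max_{\partial B_r}u(\cdot,t),\qquad \sigma=\frac tT=1-\frac1{T\tau}.$$
By \eqref{eqn-f} there is a probability measure $\mu$ on $B_r$ such that $f\,dy\le(4\pi/\sigma)\,d\mu$. We have $-\Delta\log u\le f$, and the Green function of $B_r$ is at most $\frac1{2\pi}\log\frac{2r}{|x-y|}$. Hence
$$\log\frac{u(x,t)}m\le\frac2\sigma\int_{B_r}\log\frac{2r}{|x-y|}\,d\mu(y),\qquad x\in B_r.$$
Following \cite{BM}, we multiply by $\sigma^2$, exponentiate, and use Jensen's inequality:
$$\int_{B_r}\Big(\frac um\Big)^{\sigma^2}dx
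\le\int_{B_r}\int_{B_r}\Big(\frac{2r}{|x-y|}\Big)^{2\sigma}dx\,d\mu(y)
\le\frac{4\pi r^2}{1-\sigma}=4\pi T\tau r^2.$$
With $M=\max\{1,\|u_0\|_\infty\}$ we have $u\le Mu^{\sigma^2}$. Together with \eqref{eqn-area}, \eqref{eqn-cusp} and \eqref{eqn-tail}, this gives
$$\frac{4\pi}\tau\Big(1-\frac T\xi\Big)\le\int_{B_r}u\,dx\le4\pi MT\,\tau r^2\,m^{\sigma^2}.$$
Thus $\sigma^2\log m\ge-\log(\tau^2r^2)-C$. Since $\sigma^{-2}=1+O(1/\tau)$ and $\log(\tau^2r^2)=O(\tau)$, we conclude that
$$\log m\ge-\log(\tau^2r^2)-C.$$
On $\partial B_r$ we have $\Phi=2t/(\xi^2\tau^2r^2)$. So $w(x,t)\le C$ at a point $x\in\partial B_r$ where $u=m$, and Lemma \ref{lem-point} completes the proof.
\end{proof}

\begin{prop}\label{prop-outer}
For every $\xi>T$ we have $\lim_{\tau\to\infty}\omega(\xi,\tau)=0$.
\end{prop}

\begin{proof}
Choose $\xi_1\in(T,\xi)$ and a non-negative $\phi\in C_c^\infty((\xi_1,\xi))$ which is not identically zero. In the coordinates $(\zeta,\theta)$, the equation $(\Phi-u)_t=\Delta w$ reads
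$$\frac{\partial}{\partial t}\Big[\frac{2t}{\zeta^2}\,(1-e^{-w})\Big]=w_{\zeta\zeta}+w_{\theta\theta}.$$
The bracket lies between $0$ and $2t/\zeta^2$, so it vanishes at time $0$. Keeping $t$ and $\tau$ fixed, we multiply the equation by $\tau\phi(\zeta/\tau)$ and integrate in $\zeta$, in $\theta$, and over the times $t'\in(0,t)$. After two integrations by parts and the substitution $\zeta=\tau\eta$, we find
\begin{multline}\label{eqn-key}
\int_0^{2\pi}\!\!\int_{\xi_1}^{\xi}\frac{2t}{\eta^2}\big(1-e^{-w(\tau\eta,\theta,t)}\big)\,\phi(\eta)\,d\eta\,d\theta\\
=\int_0^t\!\int_0^{2\pi}\!\!\int_{\xi_1}^{\xi}w(\tau\eta,\theta,t')\,\phi''(\eta)\,d\eta\,d\theta\,dt'.
\end{multline}
Now let $\tau\to\infty$. The integrand on the right is uniformly bounded, by Lemma \ref{lem-bounded} applied to $\xi_1$. For each fixed $t'<T$ it tends to $0$, by \eqref{eqn-infty}. By dominated convergence, both sides of \eqref{eqn-key} tend to $0$. Since $w\ge0$, the left side shows that the minimum of $w(\cdot,t)$ on the annulus $e^{\xi_1\tau}\le|x|\le e^{\xi\tau}$ tends to $0$. The proposition follows from Lemma \ref{lem-point}.
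\end{proof}

In particular, the outer region carries asymptotically all of the area.

\begin{cor}\label{cor-area}
We have $\displaystyle\lim_{\tau\to\infty}\tau\int_{|x|\le e^{T\tau}}u(x,t)\,dx=0$.
\end{cor}

\begin{proof}
For $\xi>T$, Proposition \ref{prop-outer}, \eqref{eqn-area} and \eqref{eqn-tail} give $\tau\int_{|x|\le e^{\xi\tau}}u\,dx\to4\pi(1-T/\xi)$. Let $\xi$ decrease to $T$.
\end{proof}

\section{Convergence in the Inner Region}\label{sec-inner}

We now work with the pressure $p=1/u$. It satisfies $p_t=p\,\Delta p-|\nabla p|^2$, or equivalently
\begin{equation}\label{eqn-p}
(\log p)_t+4\,|\nabla\sqrt p\,|^2=\Delta p.
\end{equation}
Taking the Laplacian of the equation for $p_t$, we obtain
\begin{equation}\label{eqn-sub}
(\Delta p)_t-p\,\Delta(\Delta p)=(\Delta p)^2-2\,|D^2p|^2\le0,
\end{equation}
where the inequality holds because the dimension is two.

The following rescaling will be used twice. Given times $t_k\to T$ and radii $r_k>0$, let $\tau_k=1/(T-t_k)$ and, for large $k$, set
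\begin{equation}\label{eqn-uk}
u_k(y,s)=\tau_k^2\,r_k^2\;u(r_ky,\ t_k+s/\tau_k^2),\qquad p_k=\frac1{u_k},\qquad -1\le s\le0.
\end{equation}
Then $u_k$ solves $u_s=\Delta\log u$, and
\begin{equation}\label{eqn-pk}
\Delta p_k(y,s)=\tau_k^{-2}\,(\Delta p)(r_ky,\ t_k+s/\tau_k^2).
\end{equation}

\subsection{The Laplacian of the pressure}

\begin{prop}\label{prop-lap}
For every $\xi>T$,
$$\limsup_{\tau\to\infty}\ \max_{|x|\le e^{\xi\tau}}\ \tau^{-2}\Delta p(x,t)\le\frac{2\xi^2}T.$$
\end{prop}

\begin{proof}
We begin with the boundary circle. Take any sequence $t_k\to T$, and let $r_k=e^{\xi\tau_k}$ in \eqref{eqn-uk}. Proposition \ref{prop-outer}, applied to a number in $(T,\xi)$, shows that
$$u_k(y,s)\to\frac{2T}{\xi^2|y|^2}\qquad\text{uniformly on }\{\tfrac12<|y|<2\}\times[-1,0].$$
By Theorem \ref{thm-reg} the convergence at $s=0$ is locally smooth, so $\Delta p_k(\cdot,0)\to2\xi^2/T$ uniformly on $|y|=1$. The sequence was arbitrary. By \eqref{eqn-pk}, for every $K>2\xi^2/T$ there is therefore a time $t_0\in(0,T)$ such that
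$$\Delta p(x,t')\le\frac K{(T-t')^2}\qquad\text{if } |x|=e^{\xi/(T-t')},\quad t_0\le t'<T.$$
For $t>t_0$, apply the maximum principle to \eqref{eqn-sub} on the compact set
$$\{(x,t'):\ t_0\le t'\le t,\ |x|\le e^{\xi/(T-t')}\}.$$
On its bottom $\Delta p\le C$, with $C$ independent of $t$, and on its lateral boundary $\Delta p\le K\tau^2$. Hence $\Delta p\le\max\{C,K\tau^2\}$ on the whole set, and the proposition follows.
\end{proof}

\subsection{The size of the inner region}

\begin{lem}\label{lem-alpha}
We have $\displaystyle\lim_{\tau\to\infty}\frac{\log\alpha(\tau)}\tau=2T$.
\end{lem}

\begin{proof}
Let $\xi>T$ and $|x|=e^{\xi\tau}$. By \eqref{eqn-refl} and Proposition \ref{prop-outer},
$$\frac1{\alpha(\tau)}\ge\tau^2u(x,t)=\Big(\frac{2T}{\xi^2}+o(1)\Big)e^{-2\xi\tau}.$$
Since $\xi>T$ is arbitrary, $\limsup\tau^{-1}\log\alpha\le2T$.

For the opposite bound, apply Proposition \ref{prop-lap} with $T<\xi<\sqrt2\,T$. For large $\tau$ it shows that $1/\bar u-T|x|^2$ is superharmonic in $|x|\le e^{T\tau}$. The mean of $1/\bar u$ on a circle $|x|=r\le e^{T\tau}$ is thus at most $\alpha+Tr^2$. By Jensen's inequality, the mean of $\bar u$ on this circle is at least $1/(\alpha+Tr^2)$. Consequently
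$$\tau\int_{|x|\le e^{T\tau}}u\,dx\ \ge\ \frac1\tau\int_0^{e^{T\tau}}\frac{2\pi r\,dr}{\alpha+Tr^2}
\ \ge\ \frac\pi T\Big(2T-\frac{\log\alpha}\tau+\frac{\log T}\tau\Big).$$
The left side tends to $0$ by Corollary \ref{cor-area}, so $\liminf\tau^{-1}\log\alpha\ge2T$.
\end{proof}

\subsection{Proof of Theorem \ref{Mth1}}

Take any sequence $t_k\to T$, and let $r_k=\alpha(\tau_k)^{1/2}$ in \eqref{eqn-uk}. Then $u_k(\cdot,0)=\tilde u(\cdot,\tau_k)$ and $p_k(0,0)=1$. By Lemma \ref{lem-alpha},
\begin{equation}\label{eqn-rk}
\log r_k=(T+o(1))\,\tau_k.
\end{equation}

Fix $N\ge1$ and let $Q_N=\{|y|\le N\}\times[-1,0]$. The times occurring in \eqref{eqn-uk} correspond to values of $\tau$ in $[\tau_k-1,\tau_k]$. For each $\xi>T$, \eqref{eqn-rk} gives $Nr_k\le e^{\xi(\tau_k-1)}$ when $k$ is large. Using Proposition \ref{prop-lap} and \eqref{eqn-pk}, and then letting $\xi$ decrease to $T$, we get
\begin{equation}\label{eqn-upper}
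\limsup_{k\to\infty}\ \max_{Q_N}\ \Delta p_k\le2T.
\end{equation}
On the other hand, for fixed $y\ne0$ and large $k$, \eqref{eqn-cusp} and \eqref{eqn-rk} give
\begin{equation}\label{eqn-lower}
p_k(y,0)\ge\frac{|y|^2\log^2(r_k|y|)}{2\,t_k\,\tau_k^2}\longrightarrow\frac T2\,|y|^2.
\end{equation}

To pass to the limit we need bounds on $\log p_k$. By \eqref{eqn-AB} we have $(\log p_k)_s\ge-1$ for large $k$. Since $p_k$ satisfies \eqref{eqn-p}, it follows from \eqref{eqn-upper} that
\begin{equation}\label{eqn-grad}
|(\log p_k)_s|+|\nabla\sqrt{p_k}\,|\le C\qquad\text{on } Q_N
\end{equation}
for large $k$. In particular $|\sqrt{p_k(y,0)}-1|\le C|y|$ for $|y|\le N$. This bounds $p_k(\cdot,0)$ from above on $|y|\le N$, and shows that $p_k(y,0)\ge1/2$ for $|y|\le2/r_k$ and $k$ large. For $|y|\ge2/r_k$ we have $p_k(y,0)\ge1$ by \eqref{eqn-refl}. Hence
\begin{equation}\label{eqn-sup}
\tilde u(\cdot,\tau_k)\le2\quad\text{on }\R^2,\qquad\text{for large } k.
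\end{equation}
Together with the bound on the time derivative in \eqref{eqn-grad}, these estimates show that the functions $\log p_k$ are uniformly bounded on each $Q_N$.

By Theorem \ref{thm-reg}, a subsequence of $p_k(\cdot,0)$ converges in $C^\infty_{\rm loc}(\R^2)$ to a function $q$. By \eqref{eqn-upper} and \eqref{eqn-lower},
$$q(0)=1,\qquad\Delta q\le2T,\qquad q\ge\frac T2\,|y|^2.$$
So $q-\frac T2|y|^2$ is a non-negative superharmonic function on $\R^2$. By Liouville's theorem it is constant, and therefore $q=\frac T2|y|^2+1=1/U$. As the sequence $t_k$ was arbitrary, $\tilde u(\cdot,\tau)\to U$ in $C^\infty_{\rm loc}(\R^2)$. The equation for $U$ follows from $\nabla\log U=-T\,y\,U$.

Finally, we differentiate $\log\alpha=-2\log\tau-\log u(0,t)$ and use $dt/d\tau=\tau^{-2}$. This gives
\begin{equation}\label{eqn-tip}
\frac{\alpha'(\tau)}{\alpha(\tau)}+\frac2\tau=\frac{R(0,t)}{\tau^2}=-\Delta\log\tilde u(0,\tau)\longrightarrow-\Delta\log U(0)=2T,
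\end{equation}
which proves \eqref{eqn-lim}. \qed

\subsection{Proof of Theorem \ref{Mth2}}

For $\xi\ge\xi^+>T$ we have
$$\frac{2t}{\xi^2}\,e^{-\omega(\xi^+,\tau)}\le\tilde v(\xi,\theta,\tau)\le\frac{2t}{\xi^2}.$$
By Proposition \ref{prop-outer}, $\tilde v\to2T/\xi^2$ uniformly on $[\xi^+,\infty)\times[0,2\pi]$.

Since \eqref{eqn-sup} holds along every sequence $\tau_k\to\infty$, we have $\bar u(\cdot,\tau)\le2/\alpha(\tau)$ on $\R^2$ for all large $\tau$. For $\xi\le\xi^-<T$, Lemma \ref{lem-alpha} then gives
$$0<\tilde v(\xi,\theta,\tau)\le\frac{2\,e^{2\xi^-\tau}}{\alpha(\tau)}=e^{-2(T-\xi^-)\tau+o(\tau)}.$$
Thus $\tilde v\to0$ uniformly on $(-\infty,\xi^-]\times[0,2\pi]$. \qed

\begin{rem}
For our initial data, the Type II curvature rate of \cite{DH} now follows with its exact constant:
$$\lim_{t\to T}\,(T-t)^2\sup_{\R^2}R(\cdot,t)=2T.$$
The lower bound is \eqref{eqn-tip}. For the upper bound fix $\xi>T$. By \eqref{eqn-p} we have $R=(\log p)_t\le\Delta p$, so $R\le(2\xi^2/T+o(1))\,\tau^2$ on $|x|\le e^{\xi\tau}$. To treat the remaining region, let $t_k\to T$, $\zeta_k\ge\xi\tau_k$ and $\theta_k\in[0,2\pi]$, and extend $v$ periodically in $\theta$. The functions $\zeta_k^2\,v(\zeta_ky_1,\theta_k+\zeta_ky_2,t_k+s)$ solve $u_s=\Delta\log u$. By Proposition \ref{prop-outer} they converge to $2(T+s)/y_1^2$, uniformly for $y$ near $(1,0)$ and $-T/2\le s\le0$. Theorem \ref{thm-reg} then shows that $R\to-1/T$ uniformly on $|x|\ge e^{\xi\tau}$. It remains to let $\xi$ decrease to $T$.
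\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} Aronson, D.G., B\'enilan, P., R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, {\em C. R. Acad. Sci. Paris} 288 (1979), 103--105.

\bibitem{AC} Aronson, D.G., Caffarelli, L.A., The initial trace of a solution of the porous medium equation, {\em Trans. Amer. Math. Soc.} 280 (1983), 351--366.

\bibitem{BM} Brezis, H., Merle, F., Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, {\em Comm. Partial Differential Equations} 16 (1991), 1223--1253.

\bibitem{DD1} Daskalopoulos, P., del Pino, M., On a singular diffusion equation, {\em Comm. Anal. Geom.} 3 (1995), 523--542.

\bibitem{DD2} Daskalopoulos, P., del Pino, M., Type II collapsing of maximal solutions to the Ricci flow in $\R^2$, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 851--874.

\bibitem{DH} Daskalopoulos, P., Hamilton, R., Geometric estimates for the logarithmic fast diffusion equation, {\em Comm. Anal. Geom.} 12 (2004), 143--164.

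\bibitem{DS1} Daskalopoulos, P., Sesum, N., Eternal solutions to the Ricci flow on $\R^2$, arXiv:math/0603525.

\bibitem{DS2} Daskalopoulos, P., Sesum, N., Type II extinction profile of maximal solutions to the Ricci flow in $\R^2$, arXiv:math/0606288.

\bibitem{H} Hamilton, R., The Ricci flow on surfaces, {\em Contemp. Math.} 71, Amer. Math. Soc., Providence, RI, 1988, 237--262.

\bibitem{HY} Hamilton, R., Yau, S.-T., The Harnack estimate for the Ricci flow on a surface -- revisited, {\em Asian J. Math.} 1 (1997), 418--421.

\bibitem{Hu1} Hui, K.M., Singular limit of solutions of the equation $u_t=\Delta(u^m/m)$ as $m\to0$, {\em Pacific J. Math.} 187 (1999), 297--316.

\bibitem{Hu2} Hui, K.M., Collapsing behaviour of a singular diffusion equation, arXiv:0910.5045.

\bibitem{K} King, J.R., Self-similar behaviour for the equation of fast nonlinear diffusion, {\em Phil. Trans. R. Soc. London A} 343 (1993), 337--375.

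\bibitem{LSU} Ladyzhenskaya, O.A., Solonnikov, V.A., Ural'tseva, N.N., {\em Linear and quasilinear equations of parabolic type}, Transl. Math. Monographs 23, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{LT} Lee, M.-C., Topping, P.M., Time zero regularity of Ricci flow, arXiv:2202.12564.

\bibitem{RVE} Rodr\'{\i}guez, A., V\'azquez, J.L., Esteban, J.R., The maximal solution of the logarithmic fast diffusion equation in two space dimensions, {\em Adv. Differential Equations} 2 (1997), 867--894.

\bibitem{TY} Topping, P.M., Yin, H., Sharp decay estimates for the logarithmic fast diffusion equation and the Ricci flow on surfaces, arXiv:1512.04980.

\bibitem{W} Wu, L.-F., The Ricci flow on complete $\R^2$, {\em Comm. Anal. Geom.} 1 (1993), 439--472.

\end{thebibliography}

\end{document}
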